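\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[On reflection symmetry]{Reflection symmetry of convex bodies\\and of $\alpha$-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
What fraction of a convex body in $\R^n$ is guaranteed to be symmetric about some affine subspace of codimension $d$? The problem goes back to Chakerian and Stein (1965). We show that for all $1\le d\le n$ the answer is $(d/n)^{d/2}$, up to a factor $C^d$ with $C$ absolute. In particular, the answer for hyperplanes has order $n^{-1/2}$, whereas the classical lower bound is $1/(2n)$. One explicit parallelotope gives the upper bound in every codimension. The lower bound combines a moment comparison with a heat content inequality of optimal order for isotropic convex bodies. By means of the base transform, we also extend the result to $\alpha$-concave functions with $\alpha>-1/n$.
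\end{abstract}

\maketitle

\section{Introduction}

\subsection{Measures of symmetry in \texorpdfstring{$\R^n$}{Rn}}

A natural way to quantify the symmetry of a convex body is to compare its volume with that of its largest symmetric subset; see Gr\"unbaum's survey \cite{Gr-63}. For symmetry about a point this gives the K\"ovner--Besicovitch measure. It is at least $2/3$ in the plane \cite{Be-48}, and Stein \cite{St-56} proved that it is at least $2^{-n}$ in $\R^n$. The latter bound was improved in \cite{HSTV-22,CHMT-24}, and recently to $(16/27)^n$ by Fu and Li \cite{FL-26}.

Chakerian and Stein \cite{CS-65} studied the same question for symmetry about a flat (an affine subspace) of any dimension. Let $R_E$ denote the orthogonal reflection in a flat $E$, and let $|\cdot|$ denote volume. The largest subset of $K$ that is symmetric about $E$ is $K\cap R_EK$.

\begin{defn}
Let $0\le k<n$. For a convex body $K\subset\R^n$, we set
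\[
\Sym_k(K)=\sup_{\dim E=k}\frac{|K\cap R_EK|}{|K|}.
\]
We write $\sigma(n,k)$ for the infimum of $\Sym_k(K)$ over all convex bodies in $\R^n$.
\end{defn}

The estimate obtained in \cite{CS-65} is
\begin{equation}\label{eq:CS}
\sigma(n,k)\ge\frac{\max\{k!,(n-k)!\}}{2^{n-k}\,n!}.
\end{equation}
For $k=0$ this is Stein's bound, and it determines $\sigma(n,0)^{1/n}$ up to an absolute factor. Our purpose is to determine $\sigma(n,k)^{1/(n-k)}$ up to an absolute factor for every $k$. We describe the results for bodies first, and then their functional form.

\subsection{Symmetry about a hyperplane}

The case $k=n-1$ has been studied mainly in the plane, where $\Sym_1$ is called axiality. Lassak \cite{La-02} proved that $\sigma(2,1)\ge2/3$. Goenka, Moore, Sun and White \cite{GMSW-23} showed that $0.694<\sigma(2,1)<0.805$, and they also considered higher dimensions. To our knowledge, the order of the bound $\sigma(n,n-1)\ge1/(2n)$ given by \eqref{eq:CS} has not been improved, and it was not known whether $\sigma(n,n-1)$ tends to zero. Our first theorem identifies the order.

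\begin{restatable}{theorem}{thmhyperplane}\label{thm:hyperplane}
For every $n\ge1$,
\[
\frac1{\sqrt{2\pi e\,n}}\le\sigma(n,n-1)\le\frac{2e}{\sqrt n}.
\]
\end{restatable}

The proof uses only classical results. It shows more generally that $\sigma(n,n-d)$ has order $n^{-d/2}$ for every fixed $d$.

\subsection{Symmetry about a flat of arbitrary dimension}

When the codimension grows with $n$, a further factor $d^{d/2}$ appears. The following is the main result of the paper.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
There is an absolute constant $c>0$ such that, for all $1\le d\le n$,
\[
\left(c\sqrt{\frac dn}\right)^{d}\le\sigma(n,n-d)\le\left(2e\sqrt{\frac dn}\right)^{d}.
\]
\end{restatable}

For example, every convex body has a subset of relative volume at least $c_1^n$, with $c_1>0$ absolute, that is symmetric about a flat of dimension $\lfloor n/2\rfloor$. In this case \eqref{eq:CS} gives only $n^{-n/2}$, up to an exponential factor. We do not determine the best constants in Theorem~\ref{thm:main}, and for $d=n$ we do not improve the bounds quoted above.

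\subsection{A heat content inequality}

We call a convex body $K$ isotropic if a uniform random point $X$ of $K$ has mean zero and identity covariance matrix. Such a body contains the Euclidean unit ball \cite{KLS-95}, so its surface area is at most $n|K|$. This controls the rate at which $X$ leaves $K$ under an infinitesimal Gaussian perturbation. For Theorem~\ref{thm:main} we need the same control for perturbations of size $d/n$ in each coordinate.

\begin{restatable}{theorem}{thmheat}\label{thm:heat}
Let $X$ be uniform on an isotropic convex body $K\subset\R^n$, and let $G$ be an independent standard Gaussian vector. Then, for every $\varepsilon\in(0,1]$,
\[
\P(X+\varepsilon G\in K)\ge e^{-C\varepsilon n},
\]
where $C$ is an absolute constant.
\end{restatable}

The cube shows that the exponent has the optimal order. The proof of Theorem~\ref{thm:heat} uses two results from recent preprints: the Laplace transform version of Dar's inequality, due to Liu, Lu, Sun and Yang \cite{LLSY-26}, and the solution of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL-26}. Both are stated in Section~\ref{sec:known}. Through Theorem~\ref{thm:heat}, they also enter the lower bound in Theorem~\ref{thm:main} and Theorem~\ref{thm:functional} below.

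\subsection{Functional lifting}

Madiman, Manui, Zawalski and Zvavitch \cite{MMZZ-26} lifted several sumset inequalities from convex bodies to $\alpha$-concave functions. The present problem has such a lifting as well. The largest function below $f$ that is symmetric about $E$ is $\min\{f,f\circ R_E\}$.

\begin{restatable}{theorem}{thmfunctional}\label{thm:functional}
Let $\delta\in(0,1)$ and $\alpha\ge-(1-\delta)/n$. Let $f$ be an $\alpha$-concave function on $\R^n$ with $0<\|f\|_1<\infty$. Then, for every $1\le d\le n$,
\[
\sup_{\dim E=n-d}\big\|\min\{f,f\circ R_E\}\big\|_1\ge\left(c_\delta\sqrt{\frac dn}\right)^{d}\|f\|_1,
\]
where $c_\delta>0$ depends only on $\delta$.
\end{restatable}

In particular, the constant is absolute for log-concave functions. Indicator functions show that the dependence on $d$ and $n$ is optimal, and Remark~\ref{rem:delta} shows that some dependence on $\delta$ is necessary.

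\par\vspace{.2in}
\noindent{\bf Techniques.}
Like \cite{St-56,CS-65}, we average over a family of parallel flats. Like \cite{MP-00,HSTV-22,CHMT-24}, we average with a nonconstant weight. Two steps are modelled on \cite{MMZZ-26}. The functional Ruzsa triangle inequality is proved there by integrating a pointwise inequality for pairs of points and then applying the moment comparison of Fradelizi, Li and Madiman \cite{FLM-20}. We use this scheme to turn a bound for random translations along a subspace into a bound for one reflection. The second step is to change the concavity class of a function while keeping its convex base fixed, which reduces Theorem~\ref{thm:functional} to convex bodies. The bound for random translations comes from Theorem~\ref{thm:heat} and the positive definiteness of the covariogram. In the upper bound we use Ball's method \cite{Ba-89,Ba-91} for sections of the cube and for subspaces of $\ell_1$.

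\par\vspace{.2in}
\noindent{\bf Outline of the paper.}
Section~\ref{sec:known} fixes the notation and states the results that we quote. Section~\ref{sec:averaging} contains the averaging inequalities and the lower bound in fixed codimension. Theorem~\ref{thm:heat} is proved in Section~\ref{sec:heat}. In Section~\ref{sec:lower} we obtain the general lower bound and Theorem~\ref{thm:functional}. In Section~\ref{sec:upper} we construct the parallelotope and complete the proofs of Theorems~\ref{thm:hyperplane} and~\ref{thm:main}. Three auxiliary estimates are proved in Appendix~\ref{appendix}.

\section{Notations and known results}\label{sec:known}

Standard facts on mixed volumes and projections can be found in \cite{Sc-14}. A convex body is a compact convex set with nonempty interior. We write $|x|$ for the Euclidean norm, $|x|_1$ for the $\ell_1$-norm and $B_2^n$ for the Euclidean unit ball. Volumes of sections and projections are taken in the appropriate dimension, and a point has $0$-dimensional volume one. Throughout, $Q=[-\frac12,\frac12]^n$, and $G$ is a standard Gaussian vector.

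For $S\subset\{1,\dots,n\}$, let $\R^S$ be the corresponding coordinate subspace. The orthogonal projection onto $\R^S$ is $P_S$, and $x_S=P_Sx$.

\subsection{Convex bodies}

Let $X$ be uniform on a convex body $K\subset\R^n$. The normalized covariogram of $K$ is
\[
q(z)=\frac{|K\cap(K-z)|}{|K|}=\P(X+z\in K).
\]
It is even and log-concave, and $q\le q(0)=1$. By Plancherel's theorem,
\begin{equation}\label{eq:Fourier}
q(z)=\int_{\R^n}e^{i\langle\xi,z\rangle}\dd\omega(\xi),
\end{equation}
where $\omega$ is the probability measure with density $(2\pi)^{-n}|K|^{-1}|\widehat{1_K}|^2$. If $K$ is isotropic, then by \cite[Theorem 4.1]{KLS-95} and the monotonicity of mixed volumes,
\begin{equation}\label{eq:inradius}
B_2^n\subset K\qquad\text{and}\qquad|\partial K|\le n|K|.
\end{equation}

For a convex body $A$ with the origin in its interior, set
\[
\Psi(A)=\min_{\xi\in\R^n}\int_Ae^{\langle\xi,x\rangle}\dd x.
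\]
Then $0<\Psi(A)\le|A|$, and $\Psi(A)=|A|$ when the centroid of $A$ is the origin.

\begin{theorem}[{\cite[Theorem 1.2]{LLSY-26}}]\label{thm:Dar}
If the convex bodies $A,B\subset\R^n$ contain the origin in their interiors, then
\[
\Psi(A+B)^{1/n}\ge\Psi(A\cap B)^{1/n}+\left(\frac{\Psi(A)\Psi(B)}{\Psi(A\cap B)}\right)^{1/n}.
\]
\end{theorem}

The Poincar\'e constant $\kappa(K)$ is the least $\kappa$ such that $\Var h(X)\le\kappa\,\E|\nabla h(X)|^2$ for all smooth $h$. The next statement was conjectured in \cite{KLS-95}.

\begin{theorem}[see \cite{BKL-26}]\label{thm:KLS}
There is an absolute constant $\kappa_0$ such that $\kappa(K)\le\kappa_0$ for every isotropic convex body $K$ in every dimension.
\end{theorem}

We use it only through the following central limit theorem of Courtade, Fathi and Pananjady.

\begin{theorem}[\cite{CFP-19}]\label{thm:CLT}
Let $X_1,\dots,X_m$ be independent and uniform on an isotropic convex body $K\subset\R^n$, and let $Z_m=(X_1+\dots+X_m)/\sqrt m$. There is a coupling of $Z_m$ and $G$ such that
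\[
\E|Z_m-G|^2\le\frac{(\kappa(K)-1)\,n}{m}.
\]
\end{theorem}

\subsection{\texorpdfstring{$\alpha$}{alpha}-concave functions}

A function $f:\R^n\to[0,\infty)$ is $\alpha$-concave if
\[
f((1-\lambda)x+\lambda y)\ge\big((1-\lambda)f(x)^\alpha+\lambda f(y)^\alpha\big)^{1/\alpha}
\]
whenever $f(x)f(y)>0$ and $\lambda\in[0,1]$. The limiting case $\alpha=0$ is log-concavity, and the classes grow as $\alpha$ decreases. For $\alpha<0$, the base of $f$ in the sense of V.~Milman and Rotem (see \cite{MMZZ-26}) is the convex function
\[
\operatorname{base}_\alpha f=\frac{1-f^\alpha}{\alpha},
\]
with value $+\infty$ where $f$ vanishes. The moment comparison of \cite{FLM-20} has the following consequence.

\begin{theorem}[\cite{FLM-20}]\label{thm:varentropy}
Let $\alpha>-1/n$, let $f$ be $\alpha$-concave on $\R^n$ with $0<\|f\|_1<\infty$, and let $X$ have density $f/\|f\|_1$. Then
\[
\Var\big(\log f(X)\big)\le\sum_{j=1}^n\frac1{(1+j\alpha)^2}.
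\]
\end{theorem}

\section{Averaging inequalities for reflections}\label{sec:averaging}

\subsection{Preliminaries}

Let $S\subset\{1,\dots,n\}$ have $d\ge1$ elements. Write the points of $\R^n$ as $(u,y)$, with $u\in\R^S$ and $y\in\R^{S^c}$. For $a\in\R^S$, the map
\[
R_{S,a}(u,y)=(2a-u,y)
\]
is the reflection in a flat of codimension $d$. Define
\[
\Theta_S(K)=\sup_{a\in\R^S}\frac{|K\cap R_{S,a}K|}{|K|},
\]
so that $\Sym_{n-d}(K)\ge\Theta_S(K)$.

The quantity $\Sym_{n-d}$ is invariant under rotations, while $\Theta_S$ is invariant under translations and invertible diagonal maps. Every convex body has a diagonal covariance matrix after a rotation, and it then becomes isotropic after a translation and a diagonal map. Consequently,
\begin{equation}\label{eq:reduction}
\sigma(n,n-d)\ge\inf_{K\text{ isotropic}}\ \max_{|S|=d}\Theta_S(K).
\end{equation}

Denote the fibers of $K$ by $K_y=\{u\in\R^S:(u,y)\in K\}$.

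\begin{lemma}\label{lem:average}
For every integrable $w:\R^S\to[0,\infty)$,
\[
\frac1{|K|}\int_{\R^{S^c}}\int_{K_y}\int_{K_y}w\Big(\frac{u+v}2\Big)\dd u\dd v\dd y\le2^d\,\Theta_S(K)\,\|w\|_1.
\]
\end{lemma}

\begin{proof}
After the substitution $v=2a-u$, the triple integral becomes
\[
2^d\int w(a)\int|K_y\cap(2a-K_y)|\dd y\dd a=2^d\int w(a)\,|K\cap R_{S,a}K|\dd a.\qedhere
\]
\end{proof}

\subsection{Flats of fixed codimension}

\begin{prop}\label{prop:fixed}
For all $1\le d\le n$, we have $\sigma(n,n-d)\ge(2\pi e\,n)^{-d/2}$.
\end{prop}

\begin{proof}
Let $K$ be isotropic. Adding one coordinate segment at a time gives
\[
|K+tQ|=\sum_St^{|S|}\,|P_{S^c}K|,\qquad t\ge0.
\]
Hence the average of $|P_{S^c}K|$ over the sets with $|S|=d$ is the mixed volume $V(K[n-d],Q[d])$. By \eqref{eq:inradius}, $Q\subset\frac{\sqrt n}2K$. We may therefore fix $S$ with $|S|=d$ and
\begin{equation}\label{eq:projection}
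|P_{S^c}K|\le\Big(\frac{\sqrt n}2\Big)^d|K|.
\end{equation}

Let $Y=X_{S^c}$. Given $Y$, let $U$ and $U'$ be independent and uniform on $K_Y$, and put $A=(U+U')/2$. Both $U$ and $U'$ have the law of $X_S$, so $\E|A|^2\le d$. Also, by Jensen's inequality,
\[
\E\log|K_Y|\ge-\log\E\frac1{|K_Y|}=\log\frac{|K|}{|P_{S^c}K|}.
\]
Take for $w$ the standard Gaussian density on $\R^S$. Lemma~\ref{lem:average} and Jensen's inequality give
\[
2^d\,\Theta_S(K)\ge\E\big[|K_Y|\,w(A)\big]\ge e^{\E\log|K_Y|+\E\log w(A)}\ge\frac{|K|}{|P_{S^c}K|}\,(2\pi e)^{-d/2}.
\]
The assertion follows from \eqref{eq:projection} and \eqref{eq:reduction}.
\end{proof}

\subsection{From translations to a reflection}

For large $d$, we will only know that $X$ can be moved inside its fiber with probability $e^{-Cd}$. Conditioning on such an event may destroy the bound $\E|A|^2\le d$. We therefore replace the Gaussian weight by a power of the marginal density. The first inequality of the next lemma is the log-concave case of the moment comparison in \cite[Lemma 6.1]{MMZZ-26}; we include the short proof.

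\begin{lemma}\label{lem:moment}
Let $\rho$ be a log-concave probability density on $\R^d$ with mean zero and identity covariance matrix. Then
\[
\big\|\sqrt\rho\big\|_1^2\le\frac{4^d}{\|\rho\|_\infty}\le(32\pi e)^{d/2}.
\]
\end{lemma}

\begin{proof}
Integrating $\sqrt{\rho(x)\rho(x_0)}\le\rho(\frac{x+x_0}2)$ in $x$ gives $\sqrt{\rho(x_0)}\,\|\sqrt\rho\|_1\le2^d$ for every $x_0$. If $\gamma$ is the standard Gaussian density, then
\[
\log\|\rho\|_\infty\ge\int\rho\log\rho\ge\int\rho\log\gamma=-\frac d2\log(2\pi e).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:translation}
Let $K\subset\R^n$ be isotropic, let $|S|=d$, and let $\tau>0$. Then
\[
\Theta_S(K)\ge\Big(\frac{\tau}{8\sqrt e}\Big)^d\,\big(\E\,q(\tau G_S)\big)^2.
\]
\end{prop}

\begin{proof}
Let $\rho$ be the density of $X_S$, which is log-concave, and let $\gamma_\tau$ be the density of $\tau G_S$ on $\R^S$. Consider the measure
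\[
\mathrm d\mu(u,v,y)=\frac1{|K|}\,1_{K_y}(u)\,1_{K_y}(v)\,\gamma_\tau(u-v)\dd u\dd v\dd y.
\]
Its total mass is $p=\E\,q(\tau G_S)$. Since $\gamma_\tau$ has integral one, the marginals of $\mu$ in $u$ and in $v$ have densities at most $\rho$.

Put $F(u,v)=(\rho(u)\rho(v))^{1/4}$, which is positive $\mu$-almost everywhere. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:negative}
\int\frac{\mathrm d\mu}F\le\Big(\int\rho(u)^{-1/2}\dd\mu\Big)^{1/2}\Big(\int\rho(v)^{-1/2}\dd\mu\Big)^{1/2}\le\big\|\sqrt\rho\big\|_1.
\end{equation}
On the other hand, log-concavity gives $F(u,v)\le\rho(\frac{u+v}2)^{1/2}$, and $\gamma_\tau\le(2\pi\tau^2)^{-d/2}$. Lemma~\ref{lem:average} with $w=\sqrt\rho$ then yields
\begin{equation}\label{eq:positive}
\int F\dd\mu\le(2\pi\tau^2)^{-d/2}\,2^d\,\Theta_S(K)\,\big\|\sqrt\rho\big\|_1.
\end{equation}
We multiply \eqref{eq:negative} by \eqref{eq:positive} and apply Lemma~\ref{lem:moment}:
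\[
p^2\le\int\frac{\mathrm d\mu}F\int F\dd\mu\le\Big(\frac{64e}{\tau^2}\Big)^{d/2}\Theta_S(K).\qedhere
\]
\end{proof}

\section{Heat content inequality for convex bodies}\label{sec:heat}

\subsection{Preliminaries}

In this section $K\subset\R^n$ is isotropic. The Cram\'er transform of $X$ is
\[
\Lambda^*(z)=\sup_{\xi\in\R^n}\big(\langle\xi,z\rangle-\Lambda(\xi)\big),\qquad\text{where }\Lambda(\xi)=\log\E e^{\langle\xi,X\rangle}.
\]
It is convex, lower semicontinuous and nonnegative. It vanishes at the origin, and it is finite exactly on the interior of $K$.

\begin{lemma}\label{lem:covariogram}
For every $z$ in the interior of $K$,
\[
q(z)^{1/n}\ge1-\sqrt{\Lambda^*(z)/n}.
\]
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:Dar} to $A=K$ and $B=K-z$. Here
\[
\Psi(A)=|K|,\qquad\Psi(B)=e^{-\Lambda^*(z)}|K|,\qquad\Psi(A+B)\le|2K-z|=2^n|K|.
\]
Thus the number $r=(\Psi(A\cap B)/|K|)^{1/n}$ satisfies $r+e^{-\Lambda^*(z)/n}/r\le2$. It follows that
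\[
(1-r)^2\le1-e^{-\Lambda^*(z)/n}\le\Lambda^*(z)/n.
\]
Finally, $q(z)^{1/n}\ge r$, because $|A\cap B|\ge\Psi(A\cap B)$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $m\ge16$ be an integer, and let $Z_m$ be as in Theorem~\ref{thm:CLT}. With probability at least $3/4$,
\[
q\Big(\frac{Z_m}{2\sqrt m}\Big)\ge e^{-4n/\sqrt m}.
\]
\end{lemma}

\begin{proof}
Let $s=4n/m$ and $B=\{\Lambda^*\le s\}$. Let $D$ be the convex hull of $B\cup(-B)$, which is an origin-symmetric convex body. The superlevel sets of $q$ are convex and symmetric. Hence, by Lemma~\ref{lem:covariogram},
\[
q(z)\ge\Big(1-\frac2{\sqrt m}\Big)^n\ge e^{-4n/\sqrt m}\qquad\text{for }z\in D.
\]
It is therefore enough to show that the sample mean $\bar X=Z_m/\sqrt m$ lies in $2D$ with probability at least $3/4$.

Let $u$ belong to the polar body $D^\circ$. We claim that
\begin{equation}\label{eq:Chernoff}
\P\big(\langle u,\bar X\rangle>1\big)\le e^{-ms}.
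\end{equation}
Fix $t>1$. If $t\ge\max_{x\in K}\langle u,x\rangle$, then $\P(\langle u,\bar X\rangle\ge t)=0$. Otherwise there is $\lambda>0$ such that $z=\nabla\Lambda(\lambda u)$ satisfies $\langle u,z\rangle=t$. This point is not in $B$, so
\[
\lambda t-\Lambda(\lambda u)=\Lambda^*(z)>s.
\]
Markov's inequality for $e^{m\lambda\langle u,\bar X\rangle}$ gives $\P(\langle u,\bar X\rangle\ge t)\le e^{-ms}$. Letting $t\downarrow1$ proves \eqref{eq:Chernoff}.

Now take a $\frac12$-net $\mathcal N\subset D^\circ$ of $D^\circ$, for the norm with unit ball $D^\circ$, with at most $5^n$ points. Then $\|x\|_D\le2\max_{u\in\mathcal N}\langle u,x\rangle$ for every $x$. Hence
\[
\P(\bar X\notin2D)\le5^ne^{-4n}<\frac14.\qedhere
\]
\end{proof}

\subsection{Gaussian perturbations}

The error in the central limit theorem is too large for Lemma~\ref{lem:sample} to be applied to $G$ directly. We absorb this error in a second, smaller Gaussian vector, which leads to a recursion in $\varepsilon$.

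\thmheat*

\begin{proof}
Write $\kappa=\kappa(K)$ and
\[
H(\varepsilon)=\P(X+\varepsilon G\in K)=\E\,q(\varepsilon G).
\]
We prove that
\begin{equation}\label{eq:heat-explicit}
-\log H(\varepsilon)\le68\,\varepsilon n+2800\,\kappa\,\varepsilon^2n\qquad\text{for all }\varepsilon>0.
\end{equation}
The theorem then follows from Theorem~\ref{thm:KLS}. Note that $H$ is non-increasing, since $q$ is non-increasing along rays from the origin.

\smallskip
\noindent\textbf{Step 1: small $\varepsilon$.} When $K$ is intersected with $K-z$, each chord parallel to $z$ loses a length of at most $|z|$. By Cauchy's projection formula,
\[
1-q(z)\le\frac1{2|K|}\int_{\partial K}|\langle z,\nu\rangle|,
\]
where $\nu$ is the outer unit normal. Taking $z=\varepsilon G$ and using \eqref{eq:inradius}, we obtain
\begin{equation}\label{eq:heat-small}
H(\varepsilon)\ge1-\frac{\varepsilon n}{\sqrt{2\pi}}\ge e^{-\varepsilon n}\qquad\text{if }\varepsilon n\le1.
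\end{equation}

\smallskip
\noindent\textbf{Step 2: the recursion.} Let $\varepsilon=2^{-j}$ with $j\ge4$. Put $m=4^{j-2}$, so that $m\ge16$ and $\varepsilon=1/(4\sqrt m)$. Couple $Z_m$ with $G$ as in Theorem~\ref{thm:CLT}, and set $\Delta=4(G-Z_m)$. Then $\E|\Delta|^2\le256\,\kappa\,\varepsilon^2n$. By Lemma~\ref{lem:sample} and Markov's inequality, with probability at least $1/2$ we have both
\begin{equation}\label{eq:good-event}
q(2\varepsilon Z_m)\ge e^{-16\varepsilon n}\qquad\text{and}\qquad\tfrac12|\Delta|^2\le512\,\kappa\,\varepsilon^2n.
\end{equation}

Let $G'$ be a standard Gaussian vector independent of $(Z_m,G)$. The point $\varepsilon G+\frac\varepsilon4G'$ is the midpoint of $2\varepsilon Z_m$ and $\frac\varepsilon2(G'+\Delta)$. Since $q$ is log-concave and at most one,
\begin{equation}\label{eq:midpoint}
q\Big(\varepsilon G+\frac\varepsilon4G'\Big)\ge q(2\varepsilon Z_m)\,q\Big(\frac\varepsilon2(G'+\Delta)\Big).
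\end{equation}
Since $q$ is even, every fixed $v\in\R^n$ satisfies
\begin{equation}\label{eq:shift}
\E\,q\Big(\frac\varepsilon2(G'+v)\Big)=e^{-|v|^2/2}\,\E\Big[q\Big(\frac\varepsilon2G'\Big)\cosh\langle v,G'\rangle\Big]\ge e^{-|v|^2/2}H(\varepsilon/2).
\end{equation}
The left side of \eqref{eq:midpoint} has expectation $H(\varepsilon\sqrt{17}/4)\le H(\varepsilon)$. On the right side we first integrate in $G'$ using \eqref{eq:shift}, and then restrict to the event \eqref{eq:good-event}. This gives
\begin{equation}\label{eq:recursion}
H(\varepsilon)\ge\tfrac12\exp\big(-16\,\varepsilon n-512\,\kappa\,\varepsilon^2n\big)\,H(\varepsilon/2).
\end{equation}

\smallskip
\noindent\textbf{Step 3: conclusion.} We claim that, for $\varepsilon=2^{-j}$ with $j\ge4$,
\begin{equation}\label{eq:dyadic}
-\log H(\varepsilon)\le34\,\varepsilon n+700\,\kappa\,\varepsilon^2n.
\end{equation}
If $\varepsilon n\le1$, this follows from \eqref{eq:heat-small}. Suppose that $\varepsilon n>1$ and that \eqref{eq:dyadic} holds for $\varepsilon/2$. Then $\log2\le\varepsilon n$, and \eqref{eq:recursion} gives
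\[
-\log H(\varepsilon)\le(1+16+17)\,\varepsilon n+(512+175)\,\kappa\,\varepsilon^2n.
\]
So \eqref{eq:dyadic} holds by downward induction on $j$.

For an arbitrary $\varepsilon\le1/16$, we round $\varepsilon$ up to a power of two and obtain \eqref{eq:heat-explicit} by monotonicity. For $\varepsilon>1/16$, a pointwise comparison of Gaussian densities gives
\[
H(\varepsilon)\ge(16\varepsilon)^{-n}H(1/16)\ge e^{-16\varepsilon n}H(1/16),
\]
and \eqref{eq:heat-explicit} again follows from \eqref{eq:dyadic}.
\end{proof}

\begin{remark}
For the isotropic cube $[-\sqrt3,\sqrt3]^n$ and $\varepsilon\le1$, we have
\[
H(\varepsilon)=\Big(\E\Big(1-\frac{\varepsilon|G_1|}{2\sqrt3}\Big)_+\Big)^n\le e^{-c\varepsilon n}
\]
with an absolute $c>0$. Thus only the value of $C$ in Theorem~\ref{thm:heat} can be improved.
\end{remark}

\section{Lower bounds in every codimension}\label{sec:lower}

\subsection{Convex bodies}

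The next proposition allows the reflected coordinates to be chosen from a prescribed set. This will be needed for functions.

\begin{prop}\label{prop:lower}
Let $1\le d\le n\le M$, and let $K\subset\R^M$ be a convex body with diagonal covariance matrix. There is $S\subset\{1,\dots,n\}$ with $|S|=d$ such that
\[
\Theta_S(K)\ge\left(\frac{e^{-2CM/n}}{8\sqrt e}\sqrt{\frac dn}\right)^d,
\]
where $C$ is the constant in Theorem~\ref{thm:heat}.
\end{prop}

\begin{proof}
By the invariance of $\Theta_S$, we may assume that $K$ is isotropic. Put $\varepsilon=d/n$ and $\tau=\sqrt\varepsilon$. Let $S$ be a uniformly random $d$-element subset of $\{1,\dots,n\}$. Then $\E_S|\xi_S|^2\le\varepsilon|\xi|^2$ for every $\xi\in\R^M$. By \eqref{eq:Fourier} and Jensen's inequality,
\[
\E_S\,\E\,q(\tau G_S)=\int\E_S\,e^{-\varepsilon|\xi_S|^2/2}\dd\omega(\xi)\ge\int e^{-\varepsilon^2|\xi|^2/2}\dd\omega(\xi)=\E\,q(\varepsilon G).
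\]
By Theorem~\ref{thm:heat} in dimension $M$, the right side is at least $e^{-CMd/n}$. Hence some $S$ satisfies $\E\,q(\tau G_S)\ge e^{-CMd/n}$, and Proposition~\ref{prop:translation} completes the proof.
\end{proof}

\begin{remark}
Suppose that $M=n$ and $d\le n/\log n$. Klartag's bound $\kappa(K)=O(\log n)$ from \cite{Kl-23} already makes the last term in \eqref{eq:heat-explicit} of order at most $\varepsilon n$ for $\varepsilon=d/n$. So Theorem~\ref{thm:KLS} is not needed in this range.
\end{remark}

\subsection{The \texorpdfstring{$\alpha$}{alpha}-concave functions}

We keep the base of $f$ and replace $\alpha$ by $1/N$. The resulting function is a marginal of a convex body in $\R^{n+N}$. The point is that $N$ can be taken of order $n$ at the cost of a constant factor in the integral.

\thmfunctional*

\begin{proof}
We may assume that $\alpha=-1/\beta$, where $\beta=n/(1-\delta)$. Let $X$ have density $f/\|f\|_1$, and put $Y=-\log f(X)$. After multiplying $f$ by a constant, we may also assume that $\E Y=0$. Let
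\[
\varphi=\operatorname{base}_\alpha f=\beta\big(f^{-1/\beta}-1\big),\qquad\text{so that}\qquad f=(1+\varphi/\beta)^{-\beta}.
\]
Set $A=\lceil\delta^{-2}e^{2/\delta}\rceil$ and $N=4An$, and define
\[
g=(1-\varphi/N)_+^N.
\]
The inequality $1+t\le e^t$ gives $g\le e^{-\varphi}\le f$. We claim that
\begin{equation}\label{eq:base-comparison}
\|g\|_1\ge\tfrac12e^{-2A}\|f\|_1.
\end{equation}

By Theorem~\ref{thm:varentropy}, $\E Y^2\le n/\delta^2$. Hence the event $\{Y^2\le2n/\delta^2\}$ has probability at least $1/2$. On this event $|Y|/\beta\le2/\delta$. Since $\varphi(X)=\beta(e^{Y/\beta}-1)$, Taylor's formula gives
\[
0\le\varphi(X)-Y\le\frac{Y^2}{2\beta}\,e^{|Y|/\beta}\le A.
\]
It follows that $|\varphi(X)|\le2A\sqrt n\le N/2$. Using $\log(1-t)\ge-t-t^2$ for $|t|\le1/2$, we get
\[
\log g(X)\ge-\varphi(X)-\frac{\varphi(X)^2}N\ge-Y-2A.
\]
Thus $g(X)\ge e^{-2A}f(X)$ with probability at least $1/2$, which proves \eqref{eq:base-comparison}.

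Let $K$ be the closure of the convex set
\[
\big\{(x,z)\in\R^n\times\R^N:|z|\le1-\varphi(x)/N\big\}.
\]
Its volume $|B_2^N|\,\|g\|_1$ is positive and finite, so $K$ is a convex body. It is invariant under orthogonal maps of $z$. Therefore its covariance matrix is diagonal for a suitable choice of orthonormal coordinates in $\R^n$. For $S\subset\{1,\dots,n\}$, the map $R_{S,a}$ acts only on $x$, and
\[
|K\cap R_{S,a}K|=|B_2^N|\,\big\|\min\{g,g\circ R_{S,a}\}\big\|_1.
\]
Together with $g\le f$ and \eqref{eq:base-comparison}, this gives
\[
\sup_a\big\|\min\{f,f\circ R_{S,a}\}\big\|_1\ge\tfrac12e^{-2A}\,\Theta_S(K)\,\|f\|_1.
\]
We conclude by Proposition~\ref{prop:lower} with $M=(1+4A)n$, since $A$ depends only on $\delta$.
\end{proof}

\begin{remark}\label{rem:delta}
The constant cannot be independent of $\delta$. Take $n=d=1$ and $f(x)=(1+x)^{-1-\eta}1_{[0,\infty)}(x)$ with $\eta>0$. This function is $\alpha$-concave for $\alpha=-1/(1+\eta)$, and $\|f\|_1=1/\eta$. However, $\min\{f(x),f(2a-x)\}$ vanishes identically for $a<0$, and its integral is at most $2af(a)\le2$ for $a\ge0$.
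\end{remark}

\section{Upper bounds in every codimension}\label{sec:upper}

A cube loses most of its volume under a reflection whose direction is spread over all the coordinates. We stretch the cube along a basis of such directions, by widely separated factors, so that no reflection does much better. Let $U$ be the orthogonal matrix with entries
\[
U_{ij}=\sqrt{\frac2{n+1}}\,\sin\frac{\pi ij}{n+1},\qquad1\le i,j\le n.
\]
Apart from orthogonality, we only use that $|U_{ij}|\le\sqrt{2/n}$. For $L>1$, let $D$ be the positive diagonal matrix with $D_{ii}^2=L^{2^i}$, and put $T=DU$.

\begin{prop}\label{prop:upper}
For every $1\le d\le n$, the parallelotope $K=TQ$ satisfies
\[
\Sym_{n-d}(K)\le\frac{L+1}{L-1}\left(2e\sqrt{\frac dn}\right)^d.
\]
\end{prop}

\begin{proof}
Let $E$ be a flat of codimension $d$, and let $F$ be the $d$-dimensional subspace orthogonal to $E$. By Lemma~\ref{lem:Lewis}, there is an $n\times d$ matrix $V$ whose columns form a basis of $T^{-1}F$ and whose rows $v_1,\dots,v_n$ satisfy
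\begin{equation}\label{eq:Lewis}
\sum_{j=1}^n|v_j|=d,\qquad\int_{\R^d}e^{-2|Vt|_1}\dd t\le1.
\end{equation}
The columns of $TV$ span $F$. So with $W=T^\top TV$, the flat $E'=T^{-1}E$ has the form $\{x:W^\top x=b\}$.

Every $x\in\R^n$ can be written uniquely as $x=y+Vt$, with $y\in E'$ and $t\in\R^d$. In these coordinates, $T^{-1}R_ET$ sends $y+Vt$ to $y-Vt$. The columns of $W(W^\top W)^{-1/2}$ form an orthonormal basis of the normal space of $E'$, so the Jacobian of $(y,t)\mapsto y+Vt$ is
\[
J=\frac{\det(W^\top V)}{\sqrt{\det(W^\top W)}}.
\]
Consequently,
\begin{equation}\label{eq:overlap}
\frac{|K\cap R_EK|}{|K|}=J\int_{\R^d}\big|E'\cap(Q-Vt)\cap(Q+Vt)\big|\dd t.
\end{equation}

We first estimate the integral. For $z\in\R^n$, the set $(Q-z)\cap(Q+z)$ is empty unless $z\in Q$. If $z\in Q$, it is the centered box with sides $1-2|z_j|$. This box lies in the centered box with sides $e^{-2|z_j|}\ge1/e$. By Lemma~\ref{lem:box}, the integrand in \eqref{eq:overlap} is at most $(e\sqrt2)^de^{-2|Vt|_1}$. Thus \eqref{eq:Lewis} gives
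\begin{equation}\label{eq:overlap-J}
\frac{|K\cap R_EK|}{|K|}\le(e\sqrt2)^d\,J.
\end{equation}

It remains to estimate $J$. For a $d$-element set $I\subset\{1,\dots,n\}$, let $m_I$ be the minor of $UV$ formed by the rows in $I$, and let $a_I=\prod_{i\in I}D_{ii}^2$. By the uniqueness of binary expansions, the numbers $a_I$ are distinct integer powers of $L$. We have
\[
W^\top V=(UV)^\top D^2(UV),\qquad W^\top W=(UV)^\top D^4(UV).
\]
Hence the Cauchy--Binet formula and Lemma~\ref{lem:lacunary} give
\begin{equation}\label{eq:J}
J=\frac{\sum_Ia_Im_I^2}{\big(\sum_Ia_I^2m_I^2\big)^{1/2}}\le\frac{L+1}{L-1}\,\max_I|m_I|.
\end{equation}
Fix $I$, and put $p_j=(U_{ij})_{i\in I}\in\R^d$, so that $|p_j|\le\sqrt{2d/n}$. Then $m_I$ is the determinant of $\sum_jp_j\otimes v_j$. By the triangle inequality for the trace norm and \eqref{eq:Lewis}, the singular values of this matrix add up to at most
\[
\sum_{j=1}^n|p_j|\,|v_j|\le d\sqrt{2d/n}.
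\]
The arithmetic-geometric mean inequality yields $|m_I|\le(2d/n)^{d/2}$. Inserting this into \eqref{eq:J} and \eqref{eq:overlap-J} proves the proposition.
\end{proof}

\thmmain*

\begin{proof}
The lower bound follows from \eqref{eq:reduction} and Proposition~\ref{prop:lower} with $M=n$. For the upper bound, let $L\to\infty$ in Proposition~\ref{prop:upper}.
\end{proof}

\thmhyperplane*

\begin{proof}
Take $d=1$ in Propositions~\ref{prop:fixed} and~\ref{prop:upper}, and let $L\to\infty$.
\end{proof}

\begin{remark}
The body in Proposition~\ref{prop:upper} is centrally symmetric and does not depend on $d$. Hence Theorems~\ref{thm:hyperplane} and~\ref{thm:main} remain true when the infimum defining $\sigma(n,k)$ is taken only over centrally symmetric bodies, or only over parallelotopes. We do not know whether $\sqrt n\,\sigma(n,n-1)$ has a limit.
\end{remark}

\appendix

\section{}\label{appendix}

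The first lemma combines Lewis's position \cite{Le-78} with the Brascamp--Lieb inequality, as in \cite{Ba-91}.

\begin{lemma}\label{lem:Lewis}
Every $d$-dimensional subspace of $\R^n$ is the range of an $n\times d$ matrix $V$ whose rows satisfy \eqref{eq:Lewis}.
\end{lemma}

\begin{proof}
Start with any $n\times d$ matrix with the given range, and let $r_1,\dots,r_n$ be its rows. They span $\R^d$, so $A\mapsto\sum_j|Ar_j|$ is a norm on $d\times d$ matrices. It therefore attains its minimum on $SL_d$, say at $A$. Put $v_j=Ar_j$; this does not change the range. The first-order condition at the minimum says that $\sum_{v_j\ne0}v_j\otimes v_j/|v_j|$ is a positive multiple of the identity. After multiplying all rows by a common factor, we obtain
\[
\sum_{v_j\ne0}c_j\,\theta_j\otimes\theta_j=I_d,\qquad\text{where }c_j=|v_j|\text{ and }\theta_j=\frac{v_j}{|v_j|}.
\]
Taking traces gives $\sum_jc_j=d$. For such a decomposition of the identity, the geometric Brascamp--Lieb inequality \cite{Ba-89} states that
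\[
\int_{\R^d}\prod_jh(\langle\theta_j,t\rangle)^{c_j}\dd t\le\Big(\int_\R h\Big)^d
\]
for every integrable $h\ge0$. The choice $h(s)=e^{-2|s|}$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:box}
Let $B\subset\R^n$ be a centered box with sides $b_1,\dots,b_n\ge1/e$ parallel to the axes. Every flat $E$ of codimension $d$ satisfies
\[
|E\cap B|\le(e\sqrt2)^d\prod_{j=1}^nb_j.
\]
\end{lemma}

\begin{proof}
Write $B=AQ$ with $A=\operatorname{diag}(b_1,\dots,b_n)$. Let the columns of $O$ form an orthonormal basis of the normal space of $E$. A linear change of variables gives
\[
|E\cap B|=\frac{\det A}{\sqrt{\det(O^\top A^2O)}}\,\big|A^{-1}E\cap Q\big|.
\]
The denominator is at least $e^{-d}$. By Ball's theorem \cite{Ba-89}, central sections of $Q$ of codimension $d$ have volume at most $2^{d/2}$. By Brunn's theorem, the same bound holds for noncentral sections.
\end{proof}

\begin{lemma}\label{lem:lacunary}
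Let $L>1$, let $a_1,\dots,a_r$ be distinct integer powers of $L$, and let $m_1,\dots,m_r$ be real numbers. Then
\[
\sum_ia_im_i^2\le\frac{L+1}{L-1}\,\max_i|m_i|\,\Big(\sum_ia_i^2m_i^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\eta=\max_i|m_i|$ and $M=(\sum_ia_i^2m_i^2)^{1/2}$. We may assume that $\eta>0$. With $x_i=a_i\eta/M$, we have
\[
a_im_i^2\le\min\Big\{a_i\eta^2,\frac{M^2}{a_i}\Big\}=\eta M\min\{x_i,x_i^{-1}\}.
\]
The $x_i$ are distinct terms of a progression $(xL^j)_{j\in\mathbb Z}$ with $x\in(1/L,1]$. Therefore
\[
\sum_i\min\{x_i,x_i^{-1}\}\le\frac L{L-1}\Big(x+\frac1{Lx}\Big)\le\frac{L+1}{L-1}.
\]
The last step holds because $x+1/(Lx)$ is convex and equals $1+1/L$ at both ends of $[1/L,1]$.
\end{proof}

\end{document}
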